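\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage{enumerate}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The highest peak between samples]{The highest peak between samples:\\ Cartwright, Chebyshev and Beatty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a 1936 theorem of Cartwright, an entire function of exponential type $\sigma<\pi$ that is bounded by $1$ on $\Z$ is bounded by a constant $C(\sigma)$ on $\R$. We determine the best constant for every $\sigma$:
$$C(\sigma)=\sum_{j=0}^{\infty}\ \prod_{i\ge 0,\ i\neq j}\frac{t_i^2}{|t_i^2-t_j^2|},\qquad\text{where}\quad t_j=\Big\lfloor \frac{j\pi}{\sigma}\Big\rfloor+\frac12 .$$
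The extremizer is unique up to the obvious symmetries. When $\sigma/\pi$ is rational, we give a finite formula, together with sharp pointwise bounds for all derivatives. As a consequence, for all $n<N$, the inequality
$$\max_{|z|=1}|P(z)|\le C\Big(\frac{\pi n}{N}\Big)\max_{z^N=1}|P(z)|$$
holds for polynomials of degree at most $n$ and cannot be improved. The function $C$ is continuous and strictly increasing, but it is not differentiable at any rational multiple of $\pi$.
\end{abstract}
\maketitle

\section{Introduction and results}

\subsection{Peaks between samples}
Suppose that we observe a band-limited signal only at the integers and that all of the observed values are small. An engineer who has to feed the signal into an amplifier will want to know that it is also small in between. At the Nyquist rate there is no such guarantee, as the multiples of $\sin(\pi x)$ show. Any amount of oversampling repairs this.

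\begin{theorem}[Cartwright \cite{cart}]\label{thm:cart}
For each $0<\sigma<\pi$ there is a constant $C$ such that every entire function $g$ of exponential type at most $\sigma$ satisfies
$$\sup_{x\in\R}|g(x)|\le C\,\sup_{k\in\Z}|g(k)|.$$
\end{theorem}

\noindent Write $C(\sigma)$ for the smallest such constant, and $U_\sigma$ for the set of entire functions of exponential type at most $\sigma$ with $|g(k)|\le1$ for all $k\in\Z$.

\begin{question}
What is the value of $C(\sigma)$? Which functions in $U_\sigma$ attain it?
\end{question}

\noindent This question has a long history (see \cite[Chapter 10]{boas}). Boas and Schaeffer \cite{bs} showed that $C(\sigma)$ grows logarithmically as $\sigma\to\pi$, and Bernstein \cite{bern} found
$$C\Big(\pi-\frac{\pi}{q}\Big)=\frac1q\sum_{k=0}^{q-1}\frac{1}{\sin\frac{(2k+1)\pi}{2q}}\qquad(q=2,3,\dots).$$
The classical estimate $C(\sigma)\le\sec(\sigma/2)$ is an equality for $\sigma=\pi/q$. To our knowledge, the value was not known outside of these two sequences. The same problem has been studied for polynomials on Chebyshev meshes \cite{ez} and on roots of unity \cite{dub,rs,ss}, and in communications, where it is called the peak value problem \cite{ly,wb}.\\

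We answer the Question for all $\sigma$. Our approach is modeled on the work of Kravitz and Steinerberger \cite{ks} on the smoothest averaging kernels (see \cite{ggm} for recent developments). They adapt Chebyshev's alternation argument to show that the Dirichlet and Fej\'er kernels are extremal: a better competitor would differ from the equioscillating candidate by a function with too many sign changes. In their setting the constraint holds on an interval and the candidate is a Chebyshev polynomial. Here the constraint holds only at the integers, and the main task is to find a function that equioscillates there.

\subsection{Two sharp inequalities}
Throughout, we put $\alpha=\pi/\sigma>1$ and
$$t_j=\lfloor j\alpha\rfloor+\frac12,\qquad c_j=\prod_{i\ge0,\ i\ne j}\frac{t_i^2}{|t_i^2-t_j^2|}\qquad(j=0,1,2,\dots).$$

\begin{theorem}\label{thm:main}
For every $0<\sigma<\pi$, we have
$$C(\sigma)=\sum_{j=0}^\infty c_j .$$
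There is exactly one function $F_\sigma\in U_\sigma$ with $F_\sigma(1/2)=C(\sigma)$, and
$$|g(x)|\le F_\sigma(x)\qquad\text{for all } g\in U_\sigma\text{ and }0\le x\le1.$$
A function $g\in U_\sigma$ attains the modulus $C(\sigma)$ at a real point if and only if it is a unimodular multiple of an integer translate of $F_\sigma$.
\end{theorem}

\noindent So the constant is governed by the Beatty sequence $\lfloor j\alpha\rfloor$. If $\alpha$ is rational, this sequence has periodic gaps, and we can say more. For coprime integers $1\le p<q$, define
\begin{equation}\label{eq:G}
G(x)=\sin\Big(\frac{\pi x}{q}\Big)\prod_{j=1}^{p-1}\sin\Big(\frac{\pi(\lceil jq/p\rceil-x)}{q}\Big),\qquad D=\sum_{k=0}^{q-1}|G(k)|.
\end{equation}

\begin{theorem}\label{thm:rational}
Let $\sigma=\pi p/q$. For every integer $r\ge0$ and every $x\in\R$, we have
$$\max_{g\in U_\sigma}|g^{(r)}(x)|=\frac1D\sum_{k=0}^{q-1}|G^{(r)}(x+k)|.$$
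\end{theorem}

\noindent Taken together, the two theorems give the finite formula
\begin{equation}\label{eq:finite}
C\Big(\frac{\pi p}{q}\Big)=\frac{\sum_{k=0}^{q-1}|G(k+1/2)|}{\sum_{k=0}^{q-1}|G(k)|}.
\end{equation}
For $p=1$ this is $\sec(\sigma/2)$. For $p=q-1$, the function $G$ is a multiple of a shifted Dirichlet kernel, and we recover Bernstein's formula. The first two cases outside of these families are
$$C\Big(\frac{2\pi}{5}\Big)=3-\frac{4}{\sqrt5}=1.211\ldots,\qquad C\Big(\frac{3\pi}{5}\Big)=\frac85\cos\frac{\pi}{10}=1.521\ldots.$$

\subsection{Averaged square waves as extremizers}
Call an integer $m$ a \emph{node of index $j\in\Z$} if
$$j\alpha\le m\le j\alpha+1.$$
These are the integers closest to the $j$-th extremum of $\cos(\sigma(x-1/2))$. There are two nodes of index $j$ if $j\alpha\in\Z$, and there is one otherwise. Since $\alpha>1$, no integer has two indices. We say that $F\in U_\sigma$ is \emph{alternating} if it is real on $\R$ and equals $(-1)^j$ at every node of index $j$. In particular, $F(0)=F(1)=1$, and the peak will lie between these two points.

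\begin{proposition}\label{prop:alt}
An alternating function exists for every $0<\sigma<\pi$. If $\sigma=\pi p/q$, then one is given by
\begin{equation}\label{eq:F}
F(x)=\frac1D\sum_{k=0}^{q-1}w(k)\,G(x+k),\qquad\text{where}\quad w(k)=(-1)^{\lfloor pk/q\rfloor}.
\end{equation}
\end{proposition}

\noindent Formula \eqref{eq:F} averages the sampled square wave $w$ against a signed kernel of $\ell^1$-norm $1$, so the bound at the integers is automatic. The point is that this averaging does not reduce the values at the nodes. We will see that the alternating function is unique and equals $F_\sigma$.

Nodes of Beatty type have been useful before. They appear in the solution of the periodic Tur\'an problem by Ivanov, Gorbachev and Rudomazina \cite{igr}, in the computation of the Lov\'asz number of powers of cycles \cite{bpt}, and in the sampling theory of Matei and Meyer \cite{mm}. We do not use any results from these papers.

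\subsection{A polynomial analogue}
Let $n<N$, and consider the best constant comparing the maximum of a polynomial of degree $n$ on the unit circle with its maximum on the $N$-th roots of unity. Rakhmanov and Shekhtman \cite{rs} showed that it has order $1+\log(N/(N-n))$. Sheil-Small \cite{ss} proved the upper bound $\sqrt{N/(N-n)}$, and Dubinin \cite{dub} proved the upper bound $\sec(\pi n/(2N))$, which is sharp when $n$ divides $N$. The latter is also the bound of Ehlich and Zeller \cite{ez} for Chebyshev meshes. We obtain the exact constants, which depend only on $n/N$.

\begin{theorem}\label{thm:poly}
Let $1\le n<N$, and write $n/N=p/q$ in lowest terms. Every complex polynomial $P$ of degree at most $n$ satisfies
\begin{align}
\max_{|z|=1}|P(z)|&\le C\Big(\frac{\pi n}{N}\Big)\max_{z^N=1}|P(z)|,\label{eq:circle}\\
\max_{-1\le x\le1}|P(x)|&\le C\Big(\frac{\pi n}{N}\Big)\max_{0\le k<N}\Big|P\Big(\cos\frac{(2k+1)\pi}{2N}\Big)\Big|,\label{eq:cheb}\\
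\frac1{2\pi}\int_0^{2\pi}|P(e^{i\theta})|\,d\theta&\le\Big(\frac1D\int_0^q|G(x)|\,dx\Big)\cdot\frac1N\sum_{z^N=1}|P(z)|.\label{eq:mz}
\end{align}
Each of these is an equality for some nonzero $P$.
\end{theorem}

\noindent The third line is the sharp form of the Marcinkiewicz--Zygmund inequality in $L^1$.

\subsection{Dependence on the type}
The known estimates for $C(\sigma)$ are smooth functions of $\sigma$. The constant itself is not smooth on any interval.

\begin{theorem}\label{thm:cusp}
The function $C$ is continuous and strictly increasing on $(0,\pi)$. If $\sigma_0=\pi p/q$ with $1\le p<q$ coprime, then as $\delta\to0^+$ we have
$$C(\sigma_0)-C(\sigma_0-\delta)\asymp\delta^{1-1/q}\qquad\text{and}\qquad C(\sigma_0+\delta)-C(\sigma_0)=O(\delta^{1+1/q}),$$
with implied constants depending on $\sigma_0$. In particular, the left derivative at $\sigma_0$ is infinite and the right derivative is zero.
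\end{theorem}

\noindent For instance, sampling slightly faster than twice the Nyquist rate lowers the worst peak from $\sqrt2$ by an amount comparable to the square root of the increase in rate.

\subsection{Open problems}
Theorem~\ref{thm:cusp} suggests that $C$ may be a singular function, that is, $C'=0$ almost everywhere. We have not proved this. It would also be interesting to find the analogue of \eqref{eq:mz} in $L^s$ for $1<s<\infty$, $s\neq2$. Finally, one can pose the Question on $\Z^d$ for functions with spectrum in a ball, where counting sign changes is no longer available.

\section{Proofs}
Section~\ref{sec:alt} constructs the alternating functions. In Section~\ref{sec:signs}, we count sign changes to obtain Theorem~\ref{thm:rational}. Section~\ref{sec:series} treats general $\sigma$ and contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:poly}, and Section~\ref{sec:cusp} contains the proof of Theorem~\ref{thm:cusp}.

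We will use some standard facts about entire functions (see \cite{boas}). Each $g\in U_\sigma$ satisfies $|g(z)|\le C(\sigma)e^{\sigma|\im z|}$, so $U_\sigma$ is compact under locally uniform convergence. The distributional Fourier transform of such a $g$ is supported in $[-\sigma,\sigma]$. If a quotient of two entire functions of order at most $1$ is entire, then it has order at most $1$.

\subsection{Alternating functions}\label{sec:alt}
We begin with three observations about the function $G$ from \eqref{eq:G}.
\begin{enumerate}[(i)]
\item It is a linear combination of the exponentials $e^{i\pi(2\ell-p)x/q}$ with $0\le\ell\le p$. Hence it has type at most $\pi p/q$, and $G(x+q)=(-1)^pG(x)$. Likewise, $w(k+q)=(-1)^pw(k)$.
\item Its zeros are simple and lie at the points $\lceil jq/p\rceil$, $j\in\Z$. These are the integers $k$ for which the residue of $pk$ modulo $q$ belongs to $\{0,\dots,p-1\}$. In particular, $D>0$.
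\item It is positive on $(0,1)$, and it has $\lfloor pk/q\rfloor$ zeros in $(0,k]$ for each integer $k\geq0$. Together with (i), this shows that
\begin{equation}\label{eq:sign}
w(k)G(x)=|G(x)|\qquad\text{for all }k\in\Z\text{ and }k\le x\le k+1.
\end{equation}
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:alt}]
First let $\sigma=\pi p/q$. The summand in \eqref{eq:F} is $q$-periodic in $k$, so for every integer $m$ we have
$$F(m)=\frac1D\sum_{k=0}^{q-1}w(k-m)G(k).$$
Thus $|F(m)|\le1$, and $F\in U_\sigma$. Now let $m$ be a node of index $j$, which means that $pm=jq+\rho$ with $0\le\rho\le p$. If $G(k)\ne0$, then by (ii) the residue of $pk$ modulo $q$ is at least $p$, and hence at least $\rho$. Therefore
$$\Big\lfloor\frac{p(k-m)}{q}\Big\rfloor=\Big\lfloor\frac{pk-\rho}{q}\Big\rfloor-j=\Big\lfloor\frac{pk}{q}\Big\rfloor-j,$$
and so $w(k-m)=(-1)^jw(k)$. By \eqref{eq:sign}, we get $F(m)=(-1)^j$.

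If $\sigma/\pi$ is irrational, choose rational multiples $\sigma_n$ of $\pi$ that increase to $\sigma$. The corresponding alternating functions lie in $U_\sigma$, so a subsequence converges to some $F\in U_\sigma$. The nodes of index $0$ are always $0$ and $1$. For $j\ne0$ we have $j\alpha\notin\Z$, so the node of index $j$ for $\sigma_n$ agrees with that for $\sigma$ once $n$ is large. Hence $F$ is alternating.
\end{proof}

\subsection{Counting sign changes}\label{sec:signs}
In this subsection $\sigma=\pi p/q$, and $F$ is given by \eqref{eq:F}. To handle derivatives, we combine the alternation argument with the interlacing idea of V.~A.~Markov (see \cite{shad}). The reduction to periodic functions uses the classical polynomials of Lewitan (see \cite{horm}).

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Let $S(x)$ denote the right-hand side in the theorem. It is $1$-periodic, and $|F^{(r)}(x)|\le S(x)$. The value $S(x)$ is attained: if $e_k\in\{\pm1\}$ is the sign of $G^{(r)}(x+k)$, then
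$$g(y)=\frac1D\sum_{k=0}^{q-1}e_kG(y+k)$$
belongs to $U_\sigma$ and has $g^{(r)}(x)=S(x)$. We prove the upper bound in three steps.\\

\emph{Step 1: reduction to trigonometric polynomials.} Let $g\in U_\sigma$. After multiplying by a unimodular constant and passing to $(g(z)+\overline{g(\bar z)})/2$, we may assume that $g$ is real on $\R$. Let $\varphi(u)=(\sin(\pi u)/(\pi u))^2$, so that $\sum_{n\in\Z}\varphi(u+n)=1$. For a positive integer $M$, put $T=2qM$ and
$$g_T(y)=\sum_{n\in\Z}g(y+nT)\,\varphi\Big(\frac{y+nT}{T}\Big).$$
The function $g(y)\varphi(y/T)$ is integrable. Its Fourier transform is continuous and vanishes at all frequencies of modulus at least $\sigma+2\pi/T=2\pi(pM+1)/T$. So $g_T$ is a trigonometric polynomial of period $T$ and degree at most $pM$, and it is bounded by $1$ on $\Z$. Thus $g_T\in U_\sigma$. On $\R$ we have $|g_T(y)-g(y)|\le2C(\sigma)(1-\varphi(y/T))\to0$ as $M\to\infty$. By compactness of $U_\sigma$, the derivatives converge as well.

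It therefore suffices to consider real trigonometric polynomials $g$ of period $T$ and degree at most $pM$. By scaling, we may also assume that $|g|<1$ on $\Z$. Recall that a nonzero polynomial of this period and degree has at most $2pM$ zeros per period, counted with multiplicity.\\

\emph{Step 2: choice of a translate.} For $0\le s\le1$, let $G_s$ be obtained from $G$ by replacing the first factor in \eqref{eq:G} with $\sin(\pi(x-s)/q)$. We claim that
\begin{equation}\label{eq:zero}
G_s^{(r)}(x-k)=0\qquad\text{for some }s\in[0,1]\text{ and }k\in\Z.
\end{equation}
Choose integers $a,b$ with $pa=bq+1$. The zeros of $G_1$ are the integers $k$ for which the residue of $pk$ belongs to $\{1,\dots,p\}$, and these are also the zeros of $G(\cdot-a)$. Both functions are products of $p$ sines, so they agree up to sign. On $(1,2)$, the function $G_1$ is positive and $G(\cdot-a)$ has the sign $w(1-a)=(-1)^b$. Hence $G_1(y)=(-1)^bG(y-a)$.

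If \eqref{eq:zero} fails, then by continuity in $s$, the nonzero numbers $G^{(r)}(x-k)$ and $(-1)^bG^{(r)}(x-k-a)$ have the same sign for every $k$. Taking $k=0,a,\dots,(q-1)a$, we find that $G^{(r)}(x)$ has the same sign as
$$(-1)^{bq}G^{(r)}(x-qa)=(-1)^{bq+pa}G^{(r)}(x)=-G^{(r)}(x),$$
which is absurd. This proves \eqref{eq:zero}. Replacing $g$ with $g(\cdot+k)$ and $x$ with $x-k$, we may assume that $G_s^{(r)}(x)=0$.\\

\emph{Step 3: too many sign changes.} Fix $\lambda\in[-1,1]$ and let $h=F-\lambda g$. Then $h$ has the strict sign $(-1)^j$ at the nodes of index $j$. A period contains $2pM$ indices, and $h$ vanishes between the last node of each index and the first node of the next. This accounts for all of its zeros. In particular, $h$ does not vanish between two nodes of the same index.

The zeros of $G_s$ are the nodes of index $j$ with $p\nmid j$, together with the points $j\alpha+s$ with $p\mid j$. So $h$ strictly alternates in sign along the zeros of $G_s$. It follows that $h+\gamma G_s$ has $2pM$ distinct zeros per period for every real $\gamma$. By Rolle's Theorem, the same holds for its $r$-th derivative, and so all zeros of that derivative are simple. For the same reason, all zeros of $G_s^{(r)}$ are simple. Hence $G_s^{(r+1)}(x)\ne0$, and we can choose $\gamma$ with $(h+\gamma G_s)^{(r+1)}(x)=0$. Then
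$$h^{(r)}(x)=(h+\gamma G_s)^{(r)}(x)\ne0.$$
We have shown that $\lambda g^{(r)}(x)\ne F^{(r)}(x)$ for all $\lambda\in[-1,1]$. Therefore $|g^{(r)}(x)|<|F^{(r)}(x)|\le S(x)$.
\end{proof}

\subsection{From alternation to interpolation}\label{sec:series}
Now let $\sigma$ be arbitrary. It is convenient to move the peak to the origin, so we write $\tilde g(t)=g(t+1/2)$. Define
$$E(t)=\prod_{j=0}^\infty\Big(1-\frac{t^2}{t_j^2}\Big).$$
Since $t_j\ge j+1/2$, we have $|E(t)|\le E(i|t|)\le\cosh(\pi|t|)$. Differentiating the product gives
\begin{equation}\label{eq:cj}
-\frac{1}{\tau E'(\tau)}=\frac{(-1)^jc_j}{2}\qquad\text{for }\tau=\pm t_j.
\end{equation}
For $\beta>0$, we will use the identity
\begin{equation}\label{eq:gamma}
\prod_{n=0}^\infty\Big(1-\frac{u^2}{(n+\beta)^2}\Big)=\frac{\Gamma(\beta)^2}{\Gamma(\beta+u)\Gamma(\beta-u)}=\frac{\Gamma(\beta)^2}{\pi}\,\frac{\Gamma(1-\beta+u)}{\Gamma(\beta+u)}\,\sin(\pi(\beta-u)).
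\end{equation}
By Stirling's formula, its modulus is comparable to $|u|^{1-2\beta}e^{\pi|\im u|}$ as $u\to\infty$ along any nonreal ray.

Let $X$ be the union of the two diagonals $\{\operatorname{Re}t^2=0\}$. For $t\in X$, the quantity $|1-t^2/s^2|$ decreases as $s>0$ increases. Since $t_j\le j\alpha+1/2$, we can apply \eqref{eq:gamma} with $\beta=1/(2\alpha)$ and $u=t/\alpha$ to get
\begin{equation}\label{eq:lower}
|E(t)|\gtrsim|t|^{1-1/\alpha}e^{\sigma|\im t|}\qquad(t\in X,\ |t|\ge1).
\end{equation}
The Phragm\'en--Lindel\"of Principle, applied in the four sectors bounded by $X$, and Liouville's Theorem give the following substitute for counting zeros:
\begin{equation}\label{eq:PL}
\text{an entire function of order at most $1$ that tends to $0$ along $X$ is zero.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be an alternating function. The reflection $m\mapsto1-m$ sends nodes of index $j$ to nodes of index $-j$, so we may replace $F$ with $(F(x)+F(1-x))/2$. Then $f=\tilde F$ is even. Since $\lfloor j\alpha\rfloor+1$ is a node of index $j$, we have $f(\pm t_j)=(-1)^j$.\\

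\emph{Step 1: $f$ has no spare zeros.} For each $j\geq0$, choose a zero $z_j\in(t_j,t_{j+1})$ of $f$, and let $Z(t)=\prod_{j\ge0}(1-t^2/z_j^2)$. On $X$, for $|t|\geq 1$, we have
\begin{equation}\label{eq:Z}
|Z(t)|\ge\frac{|E(t)|}{|1-4t^2|}\gtrsim|t|^{-1-1/\alpha}e^{\sigma|\im t|}.
\end{equation}
So $h=f/Z$ is an even entire function of order at most $1$ that is $O(|t|^{1+1/\alpha})$ on $X$. Because $\alpha>1$, we can apply \eqref{eq:PL} to $(h(t)-h(0))/t^2$. We conclude that
\begin{equation}\label{eq:product}
f(t)=f(0)\,Z(t),
\end{equation}
and in particular $f(0)\ne0$.\\

\emph{Step 2: the series converges.} For each $J$, expand in partial fractions:
$$\frac{\prod_{i<J}(1-t^2/z_i^2)}{\prod_{i\le J}(1-t^2/t_i^2)}=\sum_{j\le J}\frac{c_{j,J}}{1-t^2/t_j^2},\qquad c_{j,J}=\frac{\prod_{i<J}(1-t_j^2/z_i^2)}{\prod_{i\le J,\,i\ne j}(1-t_j^2/t_i^2)}.$$
The numerator and the denominator of $c_{j,J}$ each have exactly $j$ negative factors, so $c_{j,J}>0$. Setting $t=0$ gives $\sum_jc_{j,J}=1$. By \eqref{eq:product} and $f(t_j)=(-1)^j$, we have $c_{j,J}\to c_j/f(0)$ as $J\to\infty$. Hence $f(0)>0$, and Fatou's Lemma gives $\sum_jc_j\le f(0)<\infty$.\\

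\emph{Step 3: an interpolation formula.} We claim that every $g\in U_\sigma$ satisfies
\begin{equation}\label{eq:interp}
\tilde g(t)=E(t)\sum_{j=0}^\infty\frac{(-1)^jc_j}{2}\Big(\frac{\tilde g(t_j)}{1-t/t_j}+\frac{\tilde g(-t_j)}{1+t/t_j}\Big).
\end{equation}
Call the right-hand side $L(t)$. We have $|\tilde g(\pm t_j)|\le1$ and $|E(t)/(1\mp t/t_j)|\le(1+2|t|)E(i|t|)$. So Step 2 shows that $L$ is entire of order at most $1$. By \eqref{eq:cj}, it agrees with $\tilde g$ at all zeros of $E$, and hence $(\tilde g-L)/E$ is entire of order at most $1$. Along $X$, we have $\tilde g/E\to0$ by \eqref{eq:lower}. We also have $L/E\to0$ along $X$ by dominated convergence, since $|1\mp t/t_j|\ge1/\sqrt2$ there. Now \eqref{eq:PL} proves the claim.\\

\emph{Step 4: conclusion.} For $g=F$, formula \eqref{eq:interp} reads
\begin{equation}\label{eq:f}
f(t)=E(t)\sum_{j=0}^\infty\frac{c_j}{1-t^2/t_j^2},
\end{equation}
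so $f(0)=\sum_jc_j$. For real $|t|<1/2$, the numbers $E(t)$ and $1\mp t/t_j$ are positive. Thus the absolute values of the coefficients of $\tilde g(\pm t_j)$ in \eqref{eq:interp} add up to exactly $f(t)$. It follows that $|\tilde g(t)|\le f(t)$ on $[-1/2,1/2]$ for all $g\in U_\sigma$. By \eqref{eq:product}, we have $f(t)<f(0)$ on this interval unless $t=0$. Since $U_\sigma$ is invariant under integer translations, we obtain $C(\sigma)=f(0)=\sum_jc_j$.

Finally, suppose that $g\in U_\sigma$ has modulus $C(\sigma)$ at a real point. That point must be a half-integer, so after translating and rotating we have $\tilde g(0)=C(\sigma)$. Then \eqref{eq:interp} at $t=0$ forces $\tilde g(\pm t_j)=(-1)^j$ for all $j$. Applying \eqref{eq:interp} once more gives $g=F$.
\end{proof}

By \eqref{eq:interp}, every alternating function coincides with $F_\sigma$. In particular, for $\sigma=\pi p/q$ the function \eqref{eq:F} is $F_\sigma$, it is symmetric about $1/2$, and \eqref{eq:sign} gives
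\begin{equation}\label{eq:F01}
F_\sigma(x)=\frac1D\sum_{k=0}^{q-1}|G(x+k)|\qquad(0\le x\le1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Write $n=dp$, $N=dq$ and $\sigma=\pi n/N$. The substitution
$$g(x)=e^{-i\sigma x}P(e^{2\pi ix/N})$$
produces a function of type at most $\sigma$, so Theorem~\ref{thm:main} gives \eqref{eq:circle}. By observation (i), both $F_\sigma$ and $G$ arise in this way, from polynomials of degree at most $p$ in $z^d$. The choice $g=F_\sigma$ gives equality in \eqref{eq:circle}.

For \eqref{eq:cheb}, apply Theorem~\ref{thm:main} to the function $g$ with $\tilde g(t)=P(\cos(\pi t/N))$. The function $\tilde F_\sigma$ is even, and its frequencies $\pi(2d\ell-n)/N$ are integer multiples of $\pi/N$ of modulus at most $\pi n/N$. So it is a polynomial of degree at most $n$ in $\cos(\pi t/N)$, and this polynomial gives equality.

For \eqref{eq:mz}, return to the first substitution and fix $0<x<1$. Formula \eqref{eq:interp} expresses $g(x)$ as $\sum_{m\in\Z}a_mg(m)$, where the coefficients do not depend on $g$ and satisfy $\sum_m|a_m|=F_\sigma(x)$. We apply this to the translates $g(\cdot+k)$ and use that $|g|$ is $N$-periodic to get
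$$\sum_{k=0}^{N-1}|g(x+k)|\le F_\sigma(x)\sum_{k=0}^{N-1}|g(k)|.$$
Integrating over $x\in(0,1)$ and using \eqref{eq:F01} gives \eqref{eq:mz}. By \eqref{eq:F01} again, equality holds for $g=G$.
\end{proof}

\subsection{Varying the type}\label{sec:cusp}
We now indicate the dependence on $\sigma$ in the notation, and we write $f_\sigma=\tilde F_\sigma$. If $\sigma<\sigma'$, then $F_\sigma\in U_{\sigma'}$. So \eqref{eq:interp} at $t=0$ gives
\begin{equation}\label{eq:diff}
C(\sigma')-C(\sigma)=\sum_{j=0}^\infty c_j(\sigma')\Big(1-(-1)^jf_\sigma(t_j(\sigma'))\Big).
\end{equation}
Each bracket lies in $[0,2]$, and it vanishes if $t_j(\sigma')+1/2$ is a node of index $j$ for $\sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
Clearly $C$ is nondecreasing. If $\sigma<\sigma'$ and $C(\sigma)=C(\sigma')$, then $F_\sigma=F_{\sigma'}$ by uniqueness. This is impossible, since \eqref{eq:Z} and \eqref{eq:product} show that $F_{\sigma'}$ has type exactly $\sigma'$.

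If $\sigma_n$ decreases to $\sigma$, then every limit point of $(F_{\sigma_n})$ lies in $U_\sigma$, so $C(\sigma_n)\to C(\sigma)$. If $\sigma_n$ increases to $\sigma$, then for each $j$ we eventually have $t_j(\sigma_n)=t_j(\sigma)$. Dominated convergence in \eqref{eq:diff} then gives $C(\sigma_n)\to C(\sigma)$. Hence $C$ is continuous.

For the remaining assertions, put $\alpha_0=q/p$ and recall that
\begin{equation}\label{eq:floors}
\sum_{j=0}^{p-1}\lfloor jq/p\rfloor=\frac{(p-1)(q-1)}{2}.
\end{equation}

\emph{From the left.} Here $t_j$, $c_j$ and $E$ refer to $\sigma_0$. Since $t_{j+p}=t_j+q$, the function $E$ is a product of $p$ functions of the form \eqref{eq:gamma}, with $u=t/q$ and $\beta=t_0/q,\dots,t_{p-1}/q$. At $t=t_j$, exactly one of the $p$ sines vanishes, and the others are bounded away from zero. By \eqref{eq:floors}, the exponents $1-2\beta$ add up to $1-1/q$. So $|E'(t_j)|\asymp j^{1-1/q}$ for $j\ge1$, and \eqref{eq:cj} gives
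$$c_j\asymp j^{-2+1/q}.$$
Let $\sigma=\sigma_0-\delta$, so that $\alpha=\alpha_0+\eta$ with $\eta\asymp\delta$, and apply \eqref{eq:diff} with $\sigma'=\sigma_0$. If $j\eta\le1/p$, then
$$j\alpha\le j\alpha_0+\frac1p\le\lfloor j\alpha_0\rfloor+1\le j\alpha+1,$$
so the $j$-th term vanishes. The remaining terms add up to $O(\eta^{1-1/q})$.

For the lower bound, consider the multiples $j$ of $p$ with $\alpha_0\le(j-1)\eta\le\alpha_0+1$. For these, $t_j+1/2=j\alpha_0+1$ is a node of index $j-1$ for $\sigma$, so the $j$-th term equals $2c_j\asymp\eta^{2-1/q}$. The number of such $j$ is comparable to $1/\eta$, so the sum is at least a constant times $\eta^{1-1/q}$.\\

\emph{From the right.} Let $\sigma=\sigma_0+\delta$, so that $\alpha=\alpha_0-\eta$ with $\eta\asymp\delta$. Now $t_j$, $c_j$ and $E$ refer to $\sigma$. Put $J=\lfloor1/(p\eta)\rfloor$ and $y=t_J\asymp1/\delta$. For $j\le J$, the integer $\lfloor j\alpha\rfloor+1$ is larger than $j\alpha_0-1/p$. Since $j\alpha_0\in\frac1p\Z$, this integer lies in $[j\alpha_0,j\alpha_0+1]$, and so it is a node of index $j$ for $\sigma_0$. By \eqref{eq:diff} and \eqref{eq:f},
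$$C(\sigma)-C(\sigma_0)\le2\sum_{j>J}c_j\le4\sum_{j=0}^\infty\frac{c_j}{1+y^2/t_j^2}=\frac{4f_\sigma(iy)}{E(iy)}\le\frac{4C(\sigma)e^{\sigma y}}{E(iy)}.$$
For $j\ge1$ we have $t_j\le s_j:=\lceil j\alpha_0\rceil-1/2$. These numbers satisfy $s_{j+p}=s_j+q$, and \eqref{eq:floors} gives $2(s_1+\dots+s_p)=pq+q-1$. Applying \eqref{eq:gamma} with $u=iy/q$ and $\beta=s_1/q,\dots,s_p/q$, we find
$$E(iy)\ge(1+4y^2)\prod_{j=1}^\infty\Big(1+\frac{y^2}{s_j^2}\Big)\asymp y^{1+1/q}e^{\sigma_0y}.$$
Both $C(\sigma)$ and $(\sigma-\sigma_0)y$ remain bounded as $\delta\to0$. Therefore $C(\sigma)-C(\sigma_0)=O(\delta^{1+1/q})$.
\end{proof}

\end{document}
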